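# A necessary and sufficient condition for the non-degeneracy of graded quiver potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Thanhoffer de Völcsey and Van den Bergh gave a sufficient condition for the non-degeneracy of a graded potential whose Jacobian algebra is an almost Azumaya 3-Calabi–Yau order. Under a weaker hypothesis on degrees, we give a necessary and sufficient condition, valid whenever the Jacobian algebra is noetherian. It shows that Jacobi-finite cubic potentials on 2-acyclic quivers are non-degenerate, as are the potentials of τ₂-finite algebras of global dimension two. We also determine exactly which finite subgroups of SL₃(ℂ), and which consistent dimer models on the torus, have non-degenerate potentials.

## 1. Introduction

Let $\Bbbk$ be a field. A quiver with potential (QP) $(Q,W)$ consists of a finite quiver and a possibly infinite linear combination of cycles of length at least 2. It is *reduced* if these cycles have length at least 3. We write $\Lambda$ for its complete Jacobian algebra and $\mathfrak m\subset\Lambda$ for the arrow ideal. A quiver is *2-acyclic* if it has no loops or 2-cycles. A QP is *non-degenerate* if it and all its iterated mutations, in the sense of [DWZ], are 2-acyclic.

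### Previous results

Derksen, Weyman and Zelevinsky introduced the deformation space
$$\operatorname{Def}(Q,W)=\mathfrak m/\overline{[\Lambda,\Lambda]}.$$
They proved that a reduced QP with $\operatorname{Def}=0$, called *rigid*, is non-degenerate [DWZ, Cor. 8.2]. Particular families have been treated by special methods, including surfaces [LF], del Pezzo helices [BS] and the quiver $X_7$ [La]. For non-rigid potentials, the best general criterion I know is the following one, which is also the criterion cited in the survey [VdB].

**Theorem** (de Thanhoffer de Völcsey–Van den Bergh [TV, Thm. 3.1, Cor. 3.3]). *Let $Q$ be a connected $\mathbb Z$-graded quiver with at least three vertices, and let $W$ be reduced and homogeneous of degree $r$. Suppose that the graded Jacobian algebra $B$ is locally finite, bounded below, and an almost Azumaya 3-Calabi–Yau order over its noetherian centre. If $B/[B,B]$ vanishes in all degrees in $[1,r/2]$, then $(Q,W)$ is non-degenerate.*

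They deduced that the McKay potential of a non-trivial subgroup of $\mathrm{SL}_3$ acting freely away from the origin is non-degenerate. They remarked that for other groups it "will generally be degenerate", and gave an example of order 6.

### New results

We need three notions.

**Degrees.** Let the arrows be graded by any abelian group, with $W$ homogeneous of degree $r$. Let $D=D(Q,W)$ be the set of degrees of the cycles whose class in $\operatorname{Def}(Q,W)$ is non-zero.

**Points.** Put $K=\Bbbk((t))$. A *representation* of $(Q,W)$ is a finite-dimensional $K$-representation of $Q$ on which paths tend $t$-adically to $0$ as their length grows, and which satisfies the relations $\partial_aW=0$. Equivalently, it is a continuous homomorphism $\Lambda\to\operatorname{End}_K M$. We compute Hom and $\operatorname{Ext}^1$ in this abelian category.

A *point* is a simple representation $M$ with $\operatorname{End}M=K$, other than the vertex simples $S_i$. It is a *curve point* if $\dim_K\operatorname{Ext}^1(M,M)=1$.

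**Persistence.** Let $Q$ be 2-acyclic. A vector of weights $\delta\in\mathbb Z^{Q_0}$ is *balanced* if $\sum_{j\to i}\delta_j=\sum_{i\to j}\delta_j$ for every $i$, the sums being over arrows. To mutate $(Q,\delta)$ at $k$, apply Fomin–Zelevinsky mutation to $Q$ and replace $\delta_k$ by
$$\sum_{j\to k}\delta_j-\delta_k. \tag{1}$$
The result is again balanced. We call $\delta$ *persistent* if it is balanced and it and all its iterated mutations are non-negative. In the language of [Gr], all cluster variables have non-negative degree. This condition does not involve the potential.

**Theorem A.** *Let $(Q,W)$ be a reduced QP, homogeneous of degree $r$, with $r\notin D+D$. Assume that $\Lambda$ is left and right noetherian, or that $\operatorname{Def}(Q,W)$ is finite-dimensional.*

1. *If $Q$ is 2-acyclic, the following are equivalent:*
   - *(a) $(Q,W)$ is non-degenerate;*
   - *(b) the dimension vector of every point is persistent;*
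   - *(c) the dimension vector of every curve point is persistent.*
2. *Suppose that there are no curve points, and that either $Q$ has no loops or $r\notin D+D+D$. Then $Q$ is 2-acyclic and $(Q,W)$ is non-degenerate.*

Part 2 contains the theorem of [TV], as we show in §3. With the trivial grading it also contains the rigidity criterion. The Calabi–Yau property, finiteness over the centre and the bound on the number of vertices are no longer needed. Part 1 replaces the Azumaya hypothesis by a condition that is necessary as well as sufficient.

**Corollary B.** *A reduced homogeneous QP without loops, with $\dim\Lambda<\infty$ and $r\notin D+D$, is non-degenerate. The following QPs are non-degenerate:*

1. *every Jacobi-finite QP on a 2-acyclic quiver whose potential is homogeneous of length 3, 4 or 5;*
2. *the QP associated in [Am, Ke] with any $\tau_2$-finite bound quiver algebra of global dimension at most 2.*

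The bound 5 is sharp. If $c$ is the cycle of an oriented triangle and $\operatorname{char}\Bbbk\ne2$, then $c^2$ is Jacobi-finite and degenerate. This also shows that the hypothesis $r\notin D+D$ cannot be dropped.

For the next two results, $\Bbbk=\mathbb C$.

**Theorem C.** *The McKay QP of a finite subgroup $G\subset\mathrm{SL}_3(\mathbb C)$ is non-degenerate if and only if $G\neq1$ and $G$ acts freely on $\mathbb C^3\setminus\{0\}$.*

**Theorem D.** *The reduced QP of a consistent dimer model on the torus is non-degenerate if and only if its lattice polygon has an interior lattice point and has no boundary lattice points other than its corners.*

In Theorems C and D the "if" parts are covered by the criterion of [TV]. The converses are new.

From [TV] we take the idea of combining graded mutation with restriction to one or two vertices. Our mutation of representations adapts [DWZ, §10] to non-nilpotent representations. Curve points are an algebraic counterpart of the "$\mathcal N=2$ fractional branes" of [FHSU].

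## 2. Exact representations and mutation

The path $ba$ means $a$ followed by $b$. For arrows $a:j\to i$ and $b:i\to l$, let $\partial_{ba}W$ be the sum of the complementary paths over all cyclic occurrences of $ba$ in $W$. Then
$$\partial_aW=\sum_b(\partial_{ba}W)\,b,\qquad \partial_bW=\sum_a a\,\partial_{ba}W .$$
For a representation $M$ and a vertex $i$, put $M_{\rm in}=\bigoplus_{a:j\to i}M_j$ and $M_{\rm out}=\bigoplus_{b:i\to l}M_l$. We obtain a complex
$$C_i(M):\quad 0\to M_i\xrightarrow{\ \beta=(b)\ }M_{\rm out}\xrightarrow{\ \gamma=(\partial_{ba}W)\ }M_{\rm in}\xrightarrow{\ \alpha=(a)\ }M_i\to0 .$$
We call $M$ *exact* if all the $C_i(M)$ are exact. Its dimension vector is then balanced.

**Lemma 2.1.** *Let $(Q,W)$ be any QP.*

1. *$M$ is exact if and only if Hom and $\operatorname{Ext}^1$ between $M$ and every $S_i$ vanish in both directions.*
2. *If a central element of $\Lambda$ lying in $\mathfrak m$ acts invertibly on $M$, then $M$ is exact.*
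3. *If $\Lambda$ is left and right noetherian, every point is exact.*
4. *If $\operatorname{Def}(Q,W)$ is finite-dimensional, there are no points.*

*Proof.* (1) Clearly $\ker\beta=\operatorname{Hom}(S_i,M)$. An extension $0\to M\to N\to S_i\to0$ is specified by the images under the arrows $b$ of a lifted basis vector of $S_i$. The relations say that this element of $M_{\rm out}$ lies in $\ker\gamma$. Changing the lift changes it by $\operatorname{im}\beta$. Thus $\ker\gamma/\operatorname{im}\beta=\operatorname{Ext}^1(S_i,M)$. Dually, the other two cohomology groups are $\operatorname{Ext}^1(M,S_i)^*$ and $\operatorname{Hom}(M,S_i)^*$.

(2) The central element kills $S_i$. It therefore acts both invertibly and as zero on the four groups in (1).

(3) Let $M$ be a point. By simplicity, $\beta$ is injective, $\alpha$ is surjective and $\mathfrak mM=M$. The image of $\Lambda$ in $\operatorname{End}_KM$ is bounded, so there is a $\Lambda$-stable $\Bbbk[[t]]$-lattice $L\subset M$. The quotient $L/\mathfrak mL$ is finite-dimensional over $\Bbbk$, and $\mathfrak m^nL\to0$. Since $\Lambda$ is complete, $L$ is finitely generated over $\Lambda$.

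The simple right module $\Bbbk_i$ at $i$ has the standard presentation [BIRS, §3]
$$\bigoplus_{b:i\to l}e_l\Lambda\xrightarrow{(\partial_{ba}W)}\bigoplus_{a:j\to i}e_j\Lambda\xrightarrow{(a)} e_i\Lambda\to\Bbbk_i\to0 .$$
Hence
$$\ker\alpha/\operatorname{im}\gamma=\operatorname{Tor}^\Lambda_1(\Bbbk_i,L)\otimes_{\Bbbk[[t]]}K .$$
As $\Lambda$ is left noetherian, this Tor group is finite-dimensional over $\Bbbk$. It is therefore a torsion $\Bbbk[[t]]$-module, and $\ker\alpha=\operatorname{im}\gamma$. Applying this to $M^*$ and the opposite QP gives $\ker\gamma=\operatorname{im}\beta$.

(4) Let $M$ be a point. By the density theorem, the image of $\Lambda$ spans $\operatorname{End}_KM$ over $K$. The image of each $\mathfrak m^n$ spans a non-zero ideal, so it also spans everything. Thus the trace $\operatorname{Def}(Q,W)\to K$ takes non-zero values of arbitrarily large valuation. Its image is infinite-dimensional over $\Bbbk$. ∎

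Now let $Q$ be 2-acyclic and fix a vertex $k$. Below, $a$ runs over the arrows into $k$, $b$ over the arrows out of $k$, and $c$ over the remaining arrows. The premutation $\tilde Q$ has arrows $c,[ba],a^*,b^*$ and potential $\tilde W=[W]+\sum[ba]a^*b^*$. Its relations are
$$[\partial_cW]=0,\qquad a^*b^*=-[\partial_{ba}W],\qquad \sum_bb^*[ba]=0,\qquad\sum_a[ba]a^*=0. \tag{2}$$

The mutation $(Q',W')$ is the reduced part of $(\tilde Q,\tilde W)$. It has no loops but may have 2-cycles. The two QPs have isomorphic topological Jacobian algebras, compatibly with the vertices [DWZ, §4]. We identify their representations. By Lemma 2.1(1), this identification respects exactness.

**Proposition 2.2.** *There is a functor $\mu$ from representations of $(Q,W)$ to representations of $(Q',W')$ with the following properties.*

1. *If $M$ is exact, then $\mu M$ is exact, its dimension vector is given by rule (1), and $\operatorname{Ext}^1(\mu M,\mu M)\cong\operatorname{Ext}^1(M,M)$.*
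2. *Every point of $(Q',W')$ is isomorphic to $\mu M$ for some point $M$ of $(Q,W)$.*

*Proof.* **The functors.** Let $\alpha,\beta,\gamma$ be the maps of $C_k(M)$. Keep $M$ unchanged away from $k$ and put $(\mu M)_k=\operatorname{im}\gamma$. Let $[ba]$ act as $ba$. Let $(b^*)$ be the map $-\gamma:M_{\rm out}\to\operatorname{im}\gamma$, and let $(a^*)$ be the inclusion into $M_{\rm in}$. The relations (2) hold because $\gamma\beta=0$ and $\alpha\gamma=0$.

Conversely, let $N$ be a representation of $(\tilde Q,\tilde W)$, and continue to use "in" and "out" with reference to $Q$. Define $\nu N$ by placing at $k$ the image of $([ba]):N_{\rm in}\to N_{\rm out}$. Take $\alpha$ to be the surjection onto this image and $\beta$ its inclusion. Then $\gamma=-(a^*b^*)$, and (2) gives $\gamma\beta\alpha=0$ and $\beta\alpha\gamma=0$. Hence $\gamma\beta=0$ and $\alpha\gamma=0$, so the Jacobian relations hold.

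In both constructions long paths tend to zero. Indeed, apart from its end arrows, such a path is a long product of factors $c$, $[ba]=ba$ and $a^*b^*=-\partial_{ba}W$. Each factor acts through the arrow ideal of the algebra we started with.

The functors $\mu$ and $\nu$ are inverse equivalences between the subcategories of representations having no subobject or quotient $S_k$. This is because, for such a representation, the space at $k$ is the image of the composite of the incoming and outgoing maps.

**Proof of (2).** Take an object of one of these subcategories. It is simple exactly when its part away from $k$ is simple under the paths with endpoints away from $k$. This condition is the same for $M$ and $\mu M$, since $a^*b^*$ acts as a convergent series in the $c$ and $[ba]$. Endomorphism rings are preserved. Finally, $\mu S_i=S_i$ for $i\ne k$, because $Q$ is 2-acyclic. So points correspond to points.

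**Proof of (1).** If $C_k(M)$ is exact, then so is
$$C_k(\mu M):\quad 0\to\operatorname{im}\gamma\to M_{\rm in}\xrightarrow{\beta\alpha}M_{\rm out}\xrightarrow{-\gamma}\operatorname{im}\gamma\to0 .$$
Moreover $(\mu M)_k=\ker\alpha\cong\operatorname{coker}\beta$, which gives the dimension formula. The analogous statements hold for $\nu$. Thus $\mu$ and $\nu$ are exact inverse equivalences between the extension-closed subcategories on which $C_k$ is exact. They therefore preserve $\operatorname{Ext}^1$.

It remains to prove exactness at $i\ne k$. If $i$ is not adjacent to $k$, the complex is unchanged. Otherwise we may assume, by duality, that the arrows between $i$ and $k$ go from $i$ to $k$. Let $E$ be their $K$-span. The two complexes have the form
$$C_i(M):\quad M_i\to X\oplus(E\otimes M_k)\to Y\to M_i,$$
$$C_i(\mu M):\quad M_i\to X\oplus(E\otimes M_{\rm out})\to Y\oplus(E\otimes\operatorname{im}\gamma)\to M_i,$$
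where $M_{\rm out}$ and $\gamma$ still refer to $k$.

For an arrow $y$ into $i$ we have $\partial_{ay}W=\sum_b(\partial_{[ba]y}[W])\,b$ on $M$. Together with $\gamma\beta=0$, this shows that $1_E\otimes\beta$ and the evident inclusions embed the first complex in the second. The quotient is
$$E\otimes\operatorname{coker}\beta\xrightarrow{\ -1\otimes\gamma\ }E\otimes\operatorname{im}\gamma,$$
and this map is an isomorphism. So $C_i(\mu M)$ is exact. ∎

Iterating Proposition 2.2(1) gives an obstruction that needs no grading or finiteness hypothesis.

**Corollary 2.3.** *If $(Q,W)$ is non-degenerate, the dimension vector of every exact representation is persistent.* ∎

**Lemma 2.4.** *If $W$ is homogeneous of degree $r$, then $(Q',W')$ can be chosen homogeneous of degree $r$ with $D(Q',W')=D(Q,W)$.*

*Proof.* Following [AO], put $|[ba]|=|a|+|b|$, $|a^*|=r-|a|$ and $|b^*|=-|b|$. Then $\tilde W$ has degree $r$. By [DWZ, Props. 6.1 and 6.9], the substitution $ba\mapsto[ba]$ induces an isomorphism $\operatorname{Def}(Q,W)\to\operatorname{Def}(\tilde Q,\tilde W)$. This substitution preserves degrees.

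The reduced part can be split off by a degree-preserving right equivalence; see [AO, §6] and [TV, §2]. Indeed, the quadratic part of $\tilde W$ pairs arrows of degrees $d$ and $r-d$, and all substitutions in the splitting theorem are then homogeneous. Finally, Def is the product of its homogeneous components, and $D$ indexes the non-zero ones. ∎

## 3. Proof of Theorem A and first consequences

By Lemma 2.1, either finiteness assumption in Theorem A implies:

> **(E)** Every point is exact.

This is all we use. By Proposition 2.2, property (E) is preserved by mutation.

**Lemma 3.1.** *Let $(Q,W)$ be reduced and homogeneous of degree $r$. Assume (E) and $r\notin D+D$.*

1. *If $Q$ has no loops and has a 2-cycle through $i$ and $j$, then there is exactly one arrow in each direction between $i$ and $j$. There is also a curve point of dimension vector $\mathbf e_i+\mathbf e_j$.*
2. *If $Q$ has a loop and $r\notin D+D+D$, then there is a curve point.*

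*Proof.* Let $Q^\circ$ be the full subquiver on $\{i,j\}$ in case 1, and on the vertex $i$ of the loop in case 2. Let $W^\circ$ be the restriction of $W$. Killing the other vertices gives surjections of Jacobian algebras and of deformation spaces.

We claim that $W^\circ=0$. Otherwise let $w$ be a shortest cycle occurring in it, of length $n\ge3$. The Jacobian ideal of $W^\circ$ involves only paths of length at least $n-1$. So every cycle of $Q^\circ$ of length at most $n-2$ is non-zero in $\operatorname{Def}(Q^\circ,W^\circ)$, and its degree lies in $D$.

If $n\ge4$, then $w$ is a product of cycles of lengths $2$ and $n-2$, so $r\in D+D$. If $n=3$, we are in case 2 and $w$ is a product of three loops, so $r\in D+D+D$. Both are excluded, which proves the claim.

Put $K$ at each vertex of $Q^\circ$ and $0$ elsewhere. Let the arrows of the chosen 2-cycle, or the chosen loop, act by $t$, and let all other arrows act by $0$. This defines a point $M$ of $(Q,W)$.

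Since $W^\circ=0$, the map $\gamma$ in $C_i(M)$ vanishes. By (E), both $M_{\rm in}$ and $M_{\rm out}$ are one-dimensional. So $Q^\circ$ is a single 2-cycle or a single loop. Self-extensions of $M$ are supported on $Q^\circ$, where there are no relations. Hence $\dim\operatorname{Ext}^1(M,M)=1$. ∎

**Proof of Theorem A.** In part 1, (a)⇒(b) follows from (E) and Corollary 2.3, and (b)⇒(c) is trivial.

Suppose (a) fails. Choose a shortest mutation sequence leading to a QP $(Q',W')$ with a 2-cycle, say through $i$ and $j$. By Proposition 2.2 and Lemma 2.4, Lemma 3.1(1) applies to $(Q',W')$. It gives a curve point $M'$ of dimension vector $\mathbf e_i+\mathbf e_j$. By Proposition 2.2, $M'$ is obtained by successive mutation from a curve point $M$ of $(Q,W)$.

Mutating $(Q,\underline{\dim}\,M)$ along this sequence gives the weights $\mathbf e_i+\mathbf e_j$ on the quiver obtained from $Q'$ by cancelling 2-cycles. That quiver has no arrows between $i$ and $j$. One more mutation at $i$ gives the weight $-1$. So (c) fails.

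In part 2, Lemma 3.1 excludes first loops and then 2-cycles. Part 1 now applies. ∎

**Proof of Corollary B.** A Jacobi-finite QP has no points, by Lemma 2.1(4). The first assertion therefore follows from Theorem A(2).

For item 1, grade by length. Every cycle has length at least 3, so every element of $D+D$ is at least 6.

For item 2, let $A$ be the algebra. Its QP is obtained by adding a reverse arrow $\rho^*$ for each minimal relation $\rho$ and setting $W=\sum\rho^*\rho$. It is reduced, and $\tau_2$-finiteness says that its Jacobian algebra, the 3-preprojective algebra of $A$, is finite-dimensional [Am], [Ke, §6]. Give the new arrows degree 1 and the old arrows degree 0. Then $r=1$ and $\Lambda_0=A$.

Lenzing's theorem [Le] says that in a noetherian ring of finite global dimension every nilpotent element is a sum of commutators. Applied to $A$, it gives $D\subset\mathbb Z_{\ge1}$. So $r$ lies in neither $D+D$ nor $D+D+D$, and Theorem A(2) applies. ∎

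To recover the theorem of [TV], we check our hypotheses for orders. For a $\mathbb Z$-grading, the graded Jacobian algebra is the direct sum $B=\bigoplus B_d$ of the homogeneous components of $\Lambda=\prod B_d$.

**Proposition 3.2.** *Suppose that each $B_d$ is finite-dimensional, that $B_d=0$ for $d\ll0$, and that $B$ is finite over a noetherian $\mathbb N$-graded central subalgebra $S$. Then $\Lambda$ is noetherian. If moreover $B$ is Azumaya over $S$ outside $V(S_{>0})$, and every irreducible component of $\operatorname{Spec}S$ has dimension at least 2, then there are no curve points.*

*Proof.* The algebra $S$ is finitely generated, and $\Lambda$ is finite over its noetherian completion $\prod S_d$. This proves the first assertion.

Let $M$ be a point. Then $S$ acts through a homomorphism $\varphi:S\to K$. If $\varphi(S_{>0})=0$, the image of $B$ in $\operatorname{End}_KM$ is finite-dimensional over $\Bbbk$, hence discrete. Long paths would then act as zero, which is impossible. So $\varphi$ lies in the Azumaya locus.

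Let $\mathfrak n$ be the kernel of $S_K=S\otimes K\to K$, and put $B_K=B\otimes K$. The fibre $B_K/\mathfrak nB_K$ is central simple and surjects onto $\operatorname{End}_KM$, so the two are equal. Lifting idempotents shows that $B_K/\mathfrak n^2B_K$ is a matrix algebra over $S_K/\mathfrak n^2$. Thus
$$\operatorname{Ext}^1_{B_K}(M,M)=(\mathfrak n/\mathfrak n^2)^*,$$
which has dimension at least 2.

These extensions are representations in our sense. Long paths tend to zero on them because they do so on $M$. The relations hold because all sufficiently long paths of a given degree vanish in $B$. ∎

Under the hypotheses of [TV], Proposition 3.2 applies, with a centre of pure dimension 3. A cycle of degree at most 0 is nilpotent in $B$, so its class vanishes by Lenzing's theorem. Every element of $D$ is therefore positive and greater than $r/2$. Theorem A(2) now gives their theorem.

## 4. Planar quivers are not persistent

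A vertex of weight 0 may be deleted when disproving persistence: it has no effect on mutations at the other vertices or on their weights. **From now on we delete such vertices without comment.** Persistence also passes to connected components.

Call a quiver embedded in a surface *alternating* if incoming and outgoing half-edges alternate around every vertex. The constant vector $\mathbf 1$ is then balanced.

**Proposition 4.1.** *On a non-empty 2-acyclic alternating quiver in the sphere, $\mathbf 1$ is not persistent. In particular, $\mathbf 1$ is not persistent on an oriented cycle.*

We use D. Thurston's reduction theorem [Th, Thm. 6]. It says that any triple diagram in a disc can be reduced to a minimal one with the same boundary matching by three kinds of moves: $2\leftrightarrow2$ moves at empty bigons, $1\to0$ moves at empty monogons, and removal of empty circles without crossings.

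*Proof.* We temporarily allow loops and 2-cycles, and write $\bar\Gamma$ for a quiver $\Gamma$ with loops removed and 2-cycles cancelled. The faces of a connected alternating quiver are bounded by oriented closed walks. Colour them black or white according to their orientation. Call $\Gamma$ *triangular* if it is connected and alternating and all its black faces are triangles.

Suppose the proposition fails. Take a connected counterexample. It has an arrow, since an isolated vertex mutates to weight $-1$. Triangulate its black faces, inserting each diagonal as a white bigon. This gives a triangular $\Gamma$ with $(\bar\Gamma,\mathbf1)$ persistent. Let $\mathcal M$ be the set of all such $\Gamma$ having the least possible number of black triangles, and let $\Gamma\in\mathcal M$.

Deleting the arrows of a black triangle leaves a quiver whose components are triangular. This has two consequences.

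**(i) Every black triangle has three distinct vertices.** Otherwise it contributes nothing to $\bar\Gamma$ and can be deleted, contradicting minimality.

**(ii) No vertex has valency 2.** If $k$ had valency 2 and lay on the triangle $a\to k\to b\to a$, mutation at $k$ would give it weight 0 and create an arrow $a\to b$. The effect is to delete the triangle, again contradicting minimality.

Next we show that $\mathcal M$ is closed under two moves.

**Flips.** A white bigon lies between two black triangles. Erase it and insert the other diagonal of the resulting quadrilateral. This changes neither $\bar\Gamma$ nor the number of triangles.

**Square moves.** Let $k$ have valency 4 and lie on the black triangles
$$a\to k\to b\to a,\qquad c\to k\to d\to c.$$
We claim that $\{a,c\}\cap\{b,d\}=\emptyset$. By (i) and symmetry, it suffices to exclude $a=d$. In that case the curve $a\to k\to a$ bounds a disc whose contents are attached to the rest of $\Gamma$ only at $a$. Move these contents into a white corner at $a$ outside the disc. The curve now bounds a white bigon. Flipping it gives an element of $\mathcal M$ in which $k$ has valency 2, contradicting (ii).

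By the claim, mutation at $k$ keeps its weight equal to 1, and is realised by replacing the two triangles with
$$d\to k\to a\to d,\qquad b\to k\to c\to b.$$
The result lies in $\mathcal M$.

Now use the usual dictionary with triple diagrams; compare [GK]. Put a triple crossing in each black triangle, and join neighbouring crossings by one segment across each white corner. The regions of this connected diagram correspond to the vertices and the white faces of $\Gamma$. A vertex of valency $2l$, or a white face of length $l$, gives an $l$-gon. The $2\leftrightarrow2$ moves are precisely the flips and square moves.

Remove a small disc around an ordinary point of a strand. This leaves a diagram in a disc with two endpoints, whose minimal form is a single arc. Since $2\leftrightarrow2$ moves preserve connectedness and the number of crossings, Thurston's theorem shows that some sequence of them produces an empty monogon. Thus some element of $\mathcal M$ has a loop or a vertex of valency 2. This contradicts (i) or (ii). ∎

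## 5. Proof of Theorem D

Take a consistent dimer model, with bivalent nodes removed. Its quiver $Q$ is dual to the bipartite graph and is alternating on the torus. The potential is the signed sum of the faces of $Q$. Each perfect matching, viewed as a set of arrows, determines a lattice point, and the convex hull of these points is the polygon $\Delta$. Let $\sigma$ be the cone over $\Delta\times\{1\}$.

We use the following standard facts [Br, Gu, IU]; see also [Na, §2].

- **(D1)** The algebra $B=\mathbb CQ/(\partial W)$ has centre $S=\mathbb C[\sigma^\vee\cap\mathbb Z^3]$ and is the endomorphism ring of a maximal Cohen–Macaulay $S$-module.
- **(D2)** The cycles at $i$ represent exactly the elements $\chi^ue_i$ with $0\ne u\in\sigma^\vee\cap\mathbb Z^3$. Such a cycle contains $\langle u,(p,1)\rangle$ arrows of a matching with lattice point $p$. Every arrow belongs to some matching.
- **(D3)** Let $P_1,P_2$ be the matchings at the ends of a side of $\Delta$ of lattice length $s$. Their symmetric difference in the bipartite graph consists of $s$ disjoint, homologically non-trivial zigzag paths.

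Let $\ell(a)>0$ be the number of matchings containing $a$. This is a positive grading for which $W$ is homogeneous.

**Suppose some side has length $s\ge2$.** The zigzag paths in (D3) cut the torus into $s$ annuli. Let $X$ be the set of vertices of $Q$ in one of them. Since $s\ge2$, the full subquiver on $X$ lies inside this annulus, and so embeds in the sphere.

A zigzag path turns maximally left and right alternately. Its edges are therefore paired off as consecutive sides of faces on the side of the annulus. So the half-edges lost in passing to $X$ come in disjoint adjacent pairs, and the subquiver on $X$ is alternating.

Put $K$ at every vertex of $Q$. Let $a$ act by $0$ if $a\in P_1\cup P_2$, and by $t^{\ell(a)}$ otherwise. The two paths in each Jacobian relation meet every matching equally often, so this is a representation. All arrows between different annuli vanish, so its part $M$ on $X$ is a direct summand.

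Choose $u\ne0$ in $\sigma^\vee\cap\mathbb Z^3$ vanishing on the given side. By (D2), the central element $\chi^u$ acts invertibly on $M$. Thus $M$ is exact, with dimension vector $\mathbf1$ on $X$. Corollary 2.3 and Proposition 4.1 show that $(Q,W)$ is degenerate.

**Suppose all sides have length 1.** If $\Delta$ has no interior lattice point, it is a unimodular triangle or parallelogram. The number of vertices of $Q$ is twice the area of $\Delta$, hence at most 2. So $Q$ has a loop or a 2-cycle.

Otherwise, write an interior lattice point $p$ as a rational convex combination of corners. Grade the arrows by the same combination of the indicator functions of corner matchings. Then $r=1$, and by (D2) every cycle has positive integer degree.

The ring $S$ has an isolated singularity, so by (D1) $B$ is Azumaya away from that point. Proposition 3.2, applied with the grading $\ell$, shows that $\Lambda$ is noetherian and has no curve points. Theorem A(2) gives non-degeneracy. ∎

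## 6. Proof of Theorem C

Let $G\subset\mathrm{SL}(V)$ with $\dim V=3$. The vertices of the McKay quiver are the irreducible representations of $G$. The number of arrows $\rho\to\rho'$ is the multiplicity of $\rho'$ in $V\otimes\rho$. The Jacobian algebra is Morita equivalent to $\widehat{\operatorname{Sym}}(V)\#G$, compatibly with this labelling [BSW, Thm. 3.2]. The "if" part of the theorem is [TV, §4.1].

Assume now that the McKay QP is non-degenerate. Then $Q$ is 2-acyclic, so $G\ne1$.

Let $H\subset G$ fix a non-zero vector of $V$, or equivalently a non-zero $v\in V^*$. Evaluation at $tv$ makes $K$ a module over $\widehat{\operatorname{Sym}}(V)\#H$. Induce it to $\widehat{\operatorname{Sym}}(V)\#G$. A homogeneous invariant of positive degree not vanishing at $v$ acts invertibly on the result. By Lemma 2.1(2) and Corollary 2.3, its dimension vector
$$\delta^H_\rho=\dim\rho^H$$
is persistent.

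We contradict this unless $G$ is abelian and acts freely. By the classification [YY], $G$ is reducible, irreducible monomial, or one of the primitive groups of orders
$$108,\ 216,\ 648,\ 60,\ 180,\ 168,\ 504,\ 1080.$$
In each case we find a loop, or mutate some $\delta^H$ into a configuration forbidden by Proposition 4.1. Tensor products are often written as juxtaposition. The notation $x,y\to z,w$ means one arrow from each listed source to each listed target.

### 6.1. Reducible groups

Unless $G$ is abelian and acts freely, we can write $V=L\oplus U$ with $\dim L=1$ and $H=\ker L\neq1$. Then $H\subset \mathrm{SL}(U)$, so $U^H=0$. The support of $\delta^H$ consists of the powers of $L$, each with weight 1. Its only arrows are $L^j\to L^{j+1}$, so it is an oriented cycle.

### 6.2. Monomial groups with permutation image $C_3$

Here $G=A\rtimes H$, where $A$ is the diagonal subgroup and $H\cong C_3$ fixes a vector. The McKay quiver $\Gamma$ of $A$ is the alternating triangular lattice quiver on a torus. The group $H$ acts on it by rotations through multiples of $120^\circ$, freely on arrows. So $\Gamma/H$ is an alternating quiver on the sphere.

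The restriction of $\operatorname{Ind}_H^G1$ to $A$ is the regular representation. Thus the support of $\delta^H$ has one vertex $\rho_O$, of weight 1, for each $H$-orbit $O$ of characters of $A$.

For a free orbit, $\rho_O$ is induced from $A$. By Frobenius reciprocity, the arrows into and out of $\rho_O$ within the support agree with those of $\Gamma/H$. Neither quiver has arrows between fixed characters, because $V$ is irreducible. The support is therefore $\Gamma/H$, and Proposition 4.1 applies.

### 6.3. Monomial groups with permutation image $S_3$

Let $A$ be the diagonal subgroup, with weights $x,y,z$, and let $n$ be the order of $x/y$. Irreducibility forces $n\ge2$. Taking commutators with transpositions shows that $A$ contains the group $A_n$ of all diagonal matrices of determinant 1 whose entries are $n$th roots of unity.

Let $N$ be the stabiliser of the first coordinate line. Let $\lambda$ be its character on that line, of order $m$, and put $H=\ker\lambda$. Then $n\mid m$ and
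$$\operatorname{Ind}_H^G1=\bigoplus_{j\in\mathbb Z/m}R_j,\qquad R_j=\operatorname{Ind}_N^G\lambda^j.$$

Restriction to $A_n$ shows that the $R_j$ with $n\nmid j$ are irreducible and pairwise distinct. If $n\mid j$, then $A$ acts on $R_j$ by scalars, so $R_j$ is reducible. In that case $\lambda^j$ extends to a character $\varepsilon_j$ of $G$, and
$$R_j=\varepsilon_j\oplus\tau_j,\qquad\tau_j=\varepsilon_j\theta,$$
where $\theta$ is the two-dimensional irreducible representation of $S_3$.

We have
$$V\varepsilon_j=R_{j+1},\qquad V\tau_j=R_{j+1}\theta,\qquad VR_j=R_{j+1}\oplus\operatorname{Ind}_A^G(x^jy).$$
For $n\nmid j$, the last summand can meet the support only if $x^jy$ is a power of $x$, $y$ or $z$. Restriction to $A_n$ shows that this forces $j\equiv1\pmod n$. Then $x^jy=z^{j-2}$, and the summand is $R_{j-2}\theta$.

Note that $R_l\theta=R_l\oplus R_l\,\mathrm{sgn}$. For $\tau=\tau_j$, let $I_\tau$ and $O_\tau$ be the sets of constituents of $R_{j-1}\theta$ and $R_{j+1}\theta$, respectively, that lie in the support. There are two cases.

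- If $\mathrm{sgn}|_N$ is not a power of $\lambda$, both sets have one element and $\tau$ has weight 1.
- Otherwise $\mathrm{sgn}|_N=\lambda^{m/2}$. Both sets have two elements, and $\tau_j=\tau_{j+m/2}$ has weight 2.

The support thus consists of an oriented $m$-cycle of weight-one vertices, namely the irreducible $R_j$ and the $\varepsilon_j$, together with the vertices $\tau$ and the arrows
$$I_\tau\to\tau\to O_\tau\to I_\tau.$$
Mutation at $\tau$ gives it weight 0 and cancels the arrows $O_\tau\to I_\tau$. Doing this for every $\tau$ leaves the oriented cycle.

### 6.4. Orders 108, 216 and 648

The first two groups are $P\rtimes H$, where $P$ is the Heisenberg group of order 27 and $H$ is $C_4$ or $Q_8$. We have $V|_H=1\oplus U$ with $H\subset\mathrm{SL}(U)$.

The irreducible representations non-trivial on the centre of $P$ are $V\rho$ and $V^*\rho$, with $\rho\in\operatorname{Irr}H$. Comparing characters on $H$ gives $S^2V=V^*U$, so $V\otimes V=V^*(1\oplus U)$.

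Write $V\otimes V^*=1\oplus Y$. The group $H$ permutes the eight non-trivial characters of $P$ freely. So $Y$ is irreducible for $Q_8$, and $Y=Y_1\oplus Y_2$ for $C_4$. Tensoring a constituent of $Y$ with $\rho$ gives $\dim\rho$ copies of that constituent.

The support of $\delta^H$ consists of $1$, the constituents of $Y$, and $V\rho,V^*\rho$ for $\rho\subset1\oplus U$. All weights are 1. Mutation at the trivial representation deletes it and cancels $V\to V^*$.

**Order 108.** Write $U=\chi\oplus\bar\chi$. What remains is the hexagon
$$V\to V^*\chi\leftarrow V\chi\to V^*\leftarrow V\bar\chi\to V^*\bar\chi\leftarrow V,$$
with arrows from $Y_1,Y_2$ to its three sources, and from its three sinks to $Y_1,Y_2$. Placing $Y_1,Y_2$ at the poles gives an alternating quiver on the sphere.

**Order 216.** What remains is
$$Y\to V\to V^*U,\qquad VU\to V^*\to Y,\qquad Y\rightrightarrows VU\to V^*U\rightrightarrows Y.$$
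Mutation at $V$ and $V^*$ leaves an oriented triangle.

**Order 648.** The group of order 216 is a normal subgroup of index 3. Keep $H=Q_8$. The six representations in the previous support are $1,Y,V,V^*,S^2V,S^2V^*$, and all extend to $G$. So the new support is a threefold cover of the previous one, with weights 1.

The triangles used in the three cancellations are
$$1\to V\to V^*\to1,\qquad Y\to V\to S^2V\to Y,\qquad Y\to S^2V^*\to V^*\to Y.$$
They already exist for $\mathrm{SL}(V)$, so they lift to triangles. Mutation at all lifts of $1,V,V^*$ therefore leaves a cover of an oriented triangle. This is a disjoint union of oriented cycles.

In the remaining cases, the tensor product rules and weights are read from the character tables [At].

### 6.5. Orders 60 and 180

For $A_5$ and $H=C_5$, the irreducibles $1,3,5,3'$ have weight 1, and $4$ has weight 0. The support is the chain
$$1\rightleftarrows3\rightleftarrows5\rightleftarrows3'$$
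with one loop at $3$ and one at $5$. The loops exclude $A_5$.

For $A_5\times\mu_3$, each vertex $x$ is replaced by vertices $x_i$ with $i\in\mathbb Z/3$, and each arrow $x\to y$ by arrows $x_i\to y_{i+1}$. Mutation at all copies of $1$ and $3'$ deletes them and cancels the lifted loops. An oriented hexagon with weights 1 remains.

### 6.6. Orders 168 and 504

Denote the irreducibles of $\mathrm{PSL}_2(7)$ of dimensions $1,3,3,6,7,8$ by $o,u,v,w,s,e$, with $u=V$. The McKay quiver is
$$o\to u;\quad u\to v,w;\quad v\to o,e;\quad w\to v,s,e;\quad s\to w,s,e;\quad e\to u,w,s,e.$$
Its loops exclude order 168.

For $\mathrm{PSL}_2(7)\times\mu_3$, take the threefold cover as in §6.5 and $H=C_3\subset\mathrm{PSL}_2(7)$. The weights are $1,1,1,2,3,2$. Write $x\xrightarrow{d}y$ for the three arrows $x_i\to y_{i+d}$.

Mutate at all copies of $o$, then of $u$, $v$ and $w$. The copies of $o$ disappear, the other weights are unchanged, and the arrows become
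$$u\xrightarrow2e\xrightarrow2v\xrightarrow1u,\quad v\xrightarrow0s\xrightarrow0u,\quad u\xrightarrow1w\xrightarrow1v,\quad w\xrightarrow2s\xrightarrow2w,\quad s\xrightarrow1e\xrightarrow1s,\quad e\xrightarrow1e.$$

Next mutate at all copies of $s$, then of $e$. Now $u,v$ have weight 1 and $s,w$ have weight 2, with arrows
$$v\xrightarrow0u,\quad v\xrightarrow1u,\quad u\xrightarrow0s\xrightarrow0v,\quad s,w\xrightarrow1s,w.$$

Mutation at $w_0,w_1,w_2,w_0$ deletes the $w_i$ and leaves the rest unchanged. Finally, mutation at $s_0,s_1,s_2$ leaves the oriented cycle
$$v_0\to u_1\to s_0\to v_2\to u_0\to v_1\to u_2\to v_0,$$
with all weights 1.

### 6.7. Order 1080

Here $G=3.A_6$. Denote the irreducibles of $A_6$, of dimensions $1,5,5,8,8,9,10$, by $o,f_1,f_2,a,b,n,d$, with $a\subset V\otimes V^*$. Denote those with the central character of $V$, of dimensions $3,3,6,9,15$, by $p=V,q,s,m,F$. Primes denote duals. The McKay quiver is
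$$\begin{gathered}
o\to p;\quad f_1,f_2\to F;\quad a\to p,s,F;\quad b\to m,F;\quad n\to q,m,F;\quad d\to s,m,F;\\
p\to p',s';\quad q\to m';\quad s\to p',F';\quad m\to q',m',F';\quad F\to s',m';\quad F\rightrightarrows F';\\
p'\to o,a;\quad q'\to n;\quad s'\to a,d;\quad m'\to b,n,d;\quad F'\to f_1,f_2,a,b,n,d.
\end{gathered}$$

For $H=C_5$, the vertices $F,F'$ have weight 3, the vertices $a,b,d,s,s'$ have weight 2, and the others have weight 1. We mutate in four stages, reading each list from left to right.

**Stage 1:** $o,q,q',p,p',s,s',d$. The result is
$$\begin{gathered}
F'\to f_1,f_2,n,a,b,s;\quad f_1,f_2,n,a,b,s'\to F;\quad F\rightrightarrows F';\quad F\to p,m';\\
p',m\to F';\quad p\to a\to p';\quad m'\to b\to m;\quad s\to p',m,s';\quad p,m'\to s'.
\end{gathered}$$
Here $F,F'$ have weight 3, $a,b$ have weight 2, and the others have weight 1.

**Stage 2:** $a,b,F,F',f_1,f_2,n$. There are now three arrows $F\to F'$, together with
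$$\begin{gathered}
F',s'\to a,b;\quad a,b\to F,s;\quad F\to s';\quad s\to F',p',m,s';\quad p,m'\to s';\\
a\to p\to p'\to a;\quad b\to m'\to m\to b.
\end{gathered}$$
Here $a,b$ have weight 2 and the others have weight 1.

**Stage 3:** $a,p,p',a$. The result is
$$F\rightrightarrows F';\qquad F',s',m\to b;\qquad b\to F,s,m';\qquad s,m'\to s',m.$$
Here $b$ has weight 2 and the others have weight 1.

**Stage 4:** $b,s,m',s',m$. This leaves the oriented triangle $b\to F\to F'\to b$ with weights 1.

Every case contradicts non-degeneracy, except that of a non-trivial abelian group acting freely. This proves Theorem C. ∎
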